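\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{The}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title{Scalar second order equations with one or two higher symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit scalar partial differential equations of order two, the
lowest possible, with exactly one or exactly two higher symmetries, and
an equation of every higher order with exactly three. Unlike the earlier
examples with finitely many higher symmetries, they cannot be brought to
a triangular form.
\end{abstract}

\section{Introduction}

A single higher symmetry is commonly taken as evidence of an infinite
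hierarchy \cite{F80,F87}. Sanders and Wang justified this inference for
homogeneous polynomial scalar evolution equations of positive weight
\cite{SW}. For systems it fails. Bakirov's fourth order system \cite{Ba}
has exactly one higher symmetry \cite{BSW}, and van der Kamp and Sanders
found a two-component system of order seven with exactly two \cite{KS}.
Scalar examples are due to Mikhailov, Novikov and Wang \cite{MNW}. Their
equation, of order two in $t$ and of order $2n$ in $x$, is obtained by
eliminating $z$ from
\begin{equation}\label{MNW}
u_t=\partial_x^nu-uz,\qquad z_t=\partial_x^nz-z^2,\qquad n\ge2,
\end{equation}
and its only higher symmetry is $u_\tau=z$.

All these examples have order at least four. They are also triangular,
that is, one component satisfies a closed equation of its own. Moreover,
$u_\tau=z$ is a point symmetry of (\ref{MNW}) and becomes a higher one
only after $z$ is eliminated. For a class of non-triangular systems, by
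contrast, one symmetry has recently been shown to imply infinitely many
\cite{Shi}.

Here we show that neither high order nor triangularity is needed.
Consider the parabolic equations
\begin{align}
x^2u_{tt}+2xuu_{tx}+u^2u_{xx}&=t^2u_t+3txu_x-4tu-3x^2,\label{A}\\
x^2u_{tt}+2xuu_{tx}+u^2u_{xx}&=u_t+2x^2u_x-6xu,\label{B2}
\end{align}
and the hyperbolic second order equation
\begin{equation}\label{C}
uw_t+pw_x+tw+xq=0,\qquad w=-\frac{qu_t+xu+tp}{u_x},
\end{equation}
where $p=\lambda-tx$, $q=p+1$ and
$\lambda\in\mathbb R\setminus\mathbb Z$. Equation (\ref{B2}) is the first
member of a family of equations of orders $n\ge2$,
\begin{equation}\label{B}
\cD^2K_n=u_tK_n+u_x\cD K_n,\qquad K_n=1+\cD H_n,\quad H_n=(\cD+t)^n(1).
\end{equation}
Here $\cD=xD_t+uD_x$, and $D_t,D_x$ are the total derivatives.

We allow symmetries of any order, with arbitrary smooth dependence on
$t,x,u$ and the derivatives of $u$. The number of higher symmetries is the
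dimension of the space of all local symmetries modulo the point and
contact ones. A point is called regular if the generic inequality
(\ref{reg}) below holds there.

\begin{The}
Near every regular point the following statements hold.
\begin{enumerate}
\item Equation (\ref{A}) has exactly one higher symmetry. Its algebra of
local symmetries is two-dimensional.
\item Equations (\ref{B2}) and (\ref{C}) have exactly two higher
symmetries each. For $n\ge3$ equation (\ref{B}) has exactly three. In all
these cases the algebra of local symmetries is
$\mathfrak{sl}_2(\mathbb R)$.
\item No invertible differential substitution turns any of these higher
symmetries into a point or contact symmetry.
\item No invertible differential substitution turns any of these equations
into a triangular system.
\end{enumerate}
\end{The}

Order two is the lowest possible for a scalar equation. Indeed, for
$u_t=F(t,x,u,u_x)$ the symmetry condition on
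$G(t,x,u,\dots,\partial_x^mu)$, $m\ge1$, is a single linear first order
equation, and $G|_{t=t_0}$ can be prescribed freely. Equation (\ref{C}) can
also be read as a first order quasilinear system for $u$ and $w$. Thus two
higher symmetries, found in \cite{KS} at order seven, already occur for a
two-component system of order one.

To our knowledge these are the first scalar second order examples with a
finite nonzero number of higher symmetries, and the first non-triangular
ones. They contain the independent variables explicitly, and we make no
claim about translation invariant equations. Like Bakirov's system, they
can be solved by means of linear equations.

\section{Proof of the Theorem and discussion}

We use the standard geometric definition of symmetries \cite{KV}. Let $\cF$
be the algebra of smooth functions of $t,x,u$ and finitely many derivatives
of $u$, restricted to the infinitely prolonged equation and considered near
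a given point. A local symmetry $u_\tau=G$ is a solution $G\in\cF$ of the
linearised equation. It is a higher symmetry if $G$ cannot be written as a
function of $t,x,u,u_t,u_x$.

A symmetry defines a vector field $V_G$ which commutes with $D_t,D_x$,
annihilates $t,x$ and sends $u$ to $G$. Let $\cC$ be the module spanned by
the total derivatives. Every vector field $V$ with $[V,\cC]\subset\cC$ is
congruent modulo $\cC$ to a unique $V_G$, namely the one with
\begin{equation}\label{char}
G=V(u)-u_tV(t)-u_xV(x).
\end{equation}
In this form the definition does not depend on the choice of independent
variables.

An invertible differential substitution is a local diffeomorphism of
infinitely prolonged equations that preserves $\cC$. It may change the
independent variables and the number of unknowns. A triangular system is an
evolutionary system $\mathbf z_t=\mathbf K[\mathbf z]$,
$\mathbf u_t=\mathbf F[\mathbf u,\mathbf z]$ in which both groups of
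unknowns are nonempty. It may depend on $t,x$ explicitly.

We refer to (\ref{A}), (\ref{B}) and (\ref{C}) as cases A, B and C, and put
$n=2$ in case A. Each equation is a commutation relation between two total
vector fields:
\begin{equation}\label{DT}
\begin{array}{lll}
\mathrm A:&\cD=xD_t+uD_x,&\cT=(u+t^2)D_t+(\cD u+3tx)D_x,\\
\mathrm B:&\cD=xD_t+uD_x,&\cT=K_nD_t+(\cD K_n)D_x,\\
\mathrm C:&\cD=uD_t+pD_x,&\cT=qD_t+wD_x.
\end{array}
\end{equation}
The relation is
\begin{equation}\label{comm}
[\cD,\cT]=-t\cD\quad(\mathrm A),\qquad\qquad
[\cD,\cT]=0\quad(\mathrm B,\ \mathrm C).
\end{equation}
Its $D_t$-component is an identity, and its $D_x$-component is the equation.
A point is \emph{regular} if
\begin{equation}\label{reg}
\cD(t)\,\cT(x)-\cD(x)\,\cT(t)\ne0
\end{equation}
and, in case C, $u_x\ne0$. The characteristic directions of (\ref{C}) are
$\cD$ and $\cT$, so this equation is strictly hyperbolic at regular points.

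The equations are related to linear equations for a function
$\psi(y,s)>0$. With $v=\psi_y/\psi$, the relation is
\begin{equation}\label{lin}
\begin{array}{lllll}
\mathrm A:&\psi_s=\psi_{yy},&t=2v_y,&x=t_y,&u=x_y,\\
\mathrm B:&\psi_s=\partial_y^n\psi+y\psi,&t=v,&x=t_y,&u=x_y,\\
\mathrm C:&(\psi_s-y\psi)_y=\lambda\psi,\quad&t=v,&x=\psi_s/\psi-y,&u=t_y.
\end{array}
\end{equation}
By Lemma \ref{L1} below and the Frobenius theorem, these formulas give
locally all regular solutions, in parametric form.

The functions $t,x,u$ in (\ref{lin}) are differential invariants of an
algebra of point symmetries. Passing to such a quotient equation is a
classical construction \cite{Ov,SS}. Equation (\ref{A}) itself appears, up
to signs, as a quotient of the Burgers equation in \cite{Sch}. It is also
classical that the normaliser of the algebra acts on the quotient. Our
observation is that for the Galilei and Heisenberg algebras the normaliser
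is finite-dimensional and yet contains higher symmetries. The main work is
to show that the quotient has no other symmetries.

The symmetries constructed in the proof can be written out using
(\ref{char}). The higher symmetry of (\ref{A}) is
\begin{align*}
u_\tau={}&(u+t^2)\,\cD(u_t)+(\cD u+3tx)\,\cD(u_x)\\
&+txu_t+\tfrac12(tu-3x^2-3t^3)u_x+5xu+9t^2x .
\end{align*}
With $\Gamma(h)=\cD^2h-u_x\cD h-u_th$, a basis of symmetries of (\ref{B}) is
\begin{gather*}
\Gamma(\cD H_2),\qquad \Gamma(\cD H_{n+1})+3u-tu_t-2xu_x,\\
\Gamma(\cD H_{2n}+n\cD H_{n-1}+2H_n)+4\cD K_n-2u_xK_n .
\end{gather*}
For $n=2$ the first of these equals $u_t$. One of the two higher symmetries
of (\ref{C}) is
\[
u_\tau=u^2u_{tt}+2puu_{tx}+p^2u_{xx}+2u^2 .
\]

\subsection*{Proof of the Theorem}

On the infinite prolongation of the linear equation we take coordinates
$y,s,\psi_j$, where $\psi_0=\psi$, $D_y\psi_j=\psi_{j+1}$ and
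\begin{equation}\label{Ds}
D_s\psi_j=
\begin{cases}
\psi_{j+2},& j\ge0\quad(\mathrm A),\\
\psi_{j+n}+y\psi_j+j\psi_{j-1},& j\ge0\quad(\mathrm B),\\
y\psi_j+(\lambda+j)\psi_{j-1},& j\in\mathbb Z\quad(\mathrm C).
\end{cases}
\end{equation}
In case C the last formula defines $\psi_{-1},\psi_{-2},\dots$, because
$\lambda\notin\mathbb Z$. Let $\cR$ be the algebra of smooth functions of
finitely many of these coordinates, near a point with $\psi>0$. Put
$\partial_j=\partial/\partial\psi_j$ and $E=\sum_j\psi_j\partial_j$.
Considering the largest index on which a function depends, we see that the
kernel of $D_y$ consists of the functions of $s$. The common kernel of $D_y$
and $D_s$ therefore consists of constants.

Consider the linear differential operators $M$ in $y,s$ for which $M\psi$
is a symmetry, and identify two of them if they agree on the equation. They
form an associative algebra, and
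$[V_{M\psi},V_{M'\psi}]=V_{[M',M]\psi}$. This algebra contains the following
operators $P,Q$ with $[P,Q]=1$, and the following Lie algebra $\fh$:
\[
\begin{array}{llll}
\mathrm A:&P=D_y,&Q=y+2sD_y,&\fh=\langle1,P,Q,P^2\rangle,\\
\mathrm B,\ \mathrm C:&P=D_y-s,&Q=D_s,&\fh=\langle1,P,Q\rangle .
\end{array}
\]
Up to signs and modulo $\cC$, the listed basis of $\fh$ is represented by
the vector fields $X_\alpha$:
\[
\begin{array}{ll}
\mathrm A:&E,\quad \dfrac{\partial}{\partial y},\quad
2s\dfrac{\partial}{\partial y}-\sum_j(y\psi_j+j\psi_{j-1})\partial_j,\quad
\dfrac{\partial}{\partial s},\\[3mm]
\mathrm B,\ \mathrm C:&E,\quad \dfrac{\partial}{\partial y}+sE,\quad
\dfrac{\partial}{\partial s}.
\end{array}
\]
Let $\cI\subset\cR$ be their common kernel. With $t,x$ as in (\ref{lin}), a
triangular change of variables gives new coordinates for $\cR$:
\begin{equation}\label{coord}
\begin{array}{lll}
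\mathrm A:&y,\ s,\ \ln\psi,\ v;&D_y^kt,\\
\mathrm B:&y,\ s,\ \ln\psi;&D_y^kt,\\
\mathrm C:&y,\ s,\ \ln\psi;&D_y^kt,\ D_s^kx,
\end{array}
\qquad k\ge0 .
\end{equation}
In these coordinates $E=\partial/\partial\ln\psi$, and the third field of
case A is $2s\,\partial/\partial y-yE-\partial/\partial v$. Hence $\cI$
consists of the functions of the coordinates after the semicolon. The
$X_\alpha$ form a basis, over $\cR$, of the vector fields that annihilate
$\cI$.

\begin{Lemma}\label{L1}
Near a regular point, formulas (\ref{lin}) identify $\cF$ with $\cI$. The
field $\cD$ corresponds to $D_y$ and the field $\cT$ to $D'$, where
$D'=D_s-2vD_y$ in case A and $D'=D_s$ in cases B and C.
\end{Lemma}

\begin{proof}
The linear equations give
\[
\begin{array}{lll}
\mathrm A:&D't=D_y^2t+t^2,&[D_y,D']=-tD_y,\\
\mathrm B:&D't=1+D_y(D_y+t)^n(1),\quad&[D_y,D']=0,\\
\mathrm C:&D't=q,\quad D_yx=p,&[D_y,D']=0 .
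\end{array}
\]
These relations determine the action of $D_y$ and $D'$ on all the
coordinates of $\cI$, and show that both fields preserve $\cI$. By
(\ref{DT}) and (\ref{comm}), the fields $\cD,\cT$ satisfy the same relations
in $\cF$. Define $\Psi:\cI\to\cF$ by $D_y^kt\mapsto\cD^kt$ and, in case C,
$D_s^kx\mapsto\cT^kx$, choosing the base point of $\cR$ accordingly. Then
$\Psi$ intertwines $D_y,D'$ with $\cD,\cT$ and sends $t,x,u$ to $t,x,u$.

By (\ref{reg}) there are unique combinations $D_t,D_x$ of $D_y,D'$, with
coefficients in $\cI$, such that $D_tt=D_xx=1$ and $D_tx=D_xt=0$. Their
commutator lies in $\cC$ and annihilates $t,x$, so it is zero. The fields
$D_y,D'$ are expressed through them by (\ref{DT}), and their commutation
relation says that $u\in\cI$ satisfies the nonlinear equation. Sending the
derivatives of $u$ to $D_t^iD_x^ju$ thus defines a map $\Phi:\cF\to\cI$. Both
$\Phi\Psi$ and $\Psi\Phi$ fix $t,x,u$ and commute with the derivations, so
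they are identity maps.
\end{proof}

From now on $\cF=\cI$, and $D_t,D_x$ act on all of $\cR$, where they span
$\cC$. Call a function \emph{affine} if it has the form
$\phi(y,s)+\sum_jc_j(y,s)\psi_j$. For evolution equations, statements like
the next lemma are known; see \cite{KP,Ig}. We give a proof that covers all
three cases.

\begin{Lemma}\label{L2}
(i) Every symmetry of the linear equation is affine.

(ii) If $\rho,\sigma\in\cR$ satisfy $D_s\rho=D_y\sigma$ and $E\rho=0$, then
$\rho=D_yf$ and $\sigma=D_sf$ for some $f\in\cR$.
\end{Lemma}

\begin{proof}
We first show that every solution $G\in\cR$ of
\begin{align}
D_sG&=\kappa D_y^nG+\mu yG&&(\mathrm A,\ \mathrm B),\label{e1}\\
D_y(D_s+\kappa y)G&=\mu G&&(\mathrm C)\label{e2}
\end{align}
is affine, for $\kappa=\pm1$ and any $\mu\in\mathbb R$. This includes (i).

In cases A and B we use a variant of the symbolic representation of
\cite{SW}. Put
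\[
S_G=\sum_{i,j}(\partial_i\partial_jG)\,\xi^i\eta^j ,
\]
and suppose that this polynomial in $\xi,\eta$ is nonzero, of degree $d$. We
have $S_{D_yG}=(\xi+\eta+D_y)S_G$. By (\ref{Ds}), the polynomial
$S_{D_sG}-(\xi^n+\eta^n)S_G$ has degree at most $d$. The terms of degree
$d+n$ in (\ref{e1}) therefore give
\[
\bigl(\xi^n+\eta^n-\kappa(\xi+\eta)^n\bigr)S_G^{\rm top}=0 ,
\]
where $S_G^{\rm top}$ is the part of $S_G$ of degree $d$. The first factor is
nonzero for $n\ge2$, a contradiction. Hence $G$ is affine.

In case C we have
\begin{equation}\label{cr}
[\partial_j,D_y]=\partial_{j-1},\qquad
[\partial_j,D_s]=y\partial_j+(\lambda+j+1)\partial_{j+1}.
\end{equation}
Suppose that $G$ is not affine. Let $m$ be the largest index for which
$g=\partial_mG$ is not a function of $y,s$ alone. Then
$G'=G-\sum_{j>m}\psi_j\partial_jG$ does not depend on $\psi_j$ for $j>m$. The
operator $\Lambda=D_y(D_s+\kappa y)-\mu$ preserves affine functions, so
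$\Lambda G'$ is affine. Consequently
\[
\partial_{m+1}\Lambda G'=D_sg+(1+\kappa)yg
\]
depends on $y,s$ only. Let $l$ be the smallest index with
$\partial_lg\not\equiv0$. Applying $\partial_{l-1}$ gives
$(\lambda+l)\partial_lg=0$, which contradicts $\lambda\notin\mathbb Z$.

To prove (ii), put $\delta_N=\sum_{k\ge0}(-D_y)^k\partial_{N+k}$. A function
of $y,s,\psi_N,\psi_{N+1},\dots$ is locally the $D_y$-derivative of another
such function if and only if $\delta_N$ annihilates it \cite{Ol}.

In cases A and B let $\chi=\delta_0\rho$. The variational derivative of a
conserved density solves the adjoint linearised equation \cite{Ol}, which
has the form (\ref{e1}).

In case C choose $N$ below all the indices occurring in $\rho$ and $\sigma$,
and let $\chi=\delta_N\rho$. Using (\ref{cr}) and the operator identity
$(-D_y)^{k+1}y=-D_y\,y\,(-D_y)^k-k(-D_y)^k$, we obtain
\begin{align*}
0=\delta_{N-1}D_s\rho
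&=\sum_{k\ge0}\Bigl((-D_y)^{k+1}(D_s+y)+(\lambda+N+k)(-D_y)^k\Bigr)
\partial_{N+k}\rho\\
&=-D_y(D_s+y)\chi+(\lambda+N)\chi .
\end{align*}
This has the form (\ref{e2}).

So $\chi$ is affine in every case. On the other hand, $E\rho=0$ implies
$E\chi=-\chi$, and the only affine function with this property is zero.
Hence $\rho=D_yf$. The difference $\sigma-D_sf$ lies in the kernel of $D_y$,
and is removed by adding a function of $s$ to $f$.
\end{proof}

Let $\fn=\{M:\ [M,\fh]\subset\fh\}$ be the normaliser of $\fh$ among the
symmetry operators.

\begin{Lemma}\label{L3}
The algebra of local symmetries of the nonlinear equation is isomorphic to
$\fn/\fh$. The symmetry corresponding to $M\in\fn$ is, up to sign, given by
(\ref{char}) with $V=V_{M\psi}$.
\end{Lemma}

\begin{proof}
Let $W_M$ be the vector field that is congruent to $V_{M\psi}$ modulo $\cC$
and annihilates $t,x$. It commutes with $D_t,D_x$, and $M\mapsto-W_M$ is an
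injective homomorphism of Lie algebras. The image of $\fh$ is the real span
of the $X_\alpha$. We shall use the following remark.

$(*)$ A vector field that annihilates $\cI$ and commutes with $D_t,D_x$ lies
in the image of $\fh$. Indeed, it equals $\sum c^\alpha X_\alpha$ with
$D_tc^\alpha=D_xc^\alpha=0$, so the $c^\alpha$ are constants.

If $M\in\fn$, then $W_M$ normalises the span of the $X_\alpha$ and so
preserves $\cI$. Its restriction to $\cI$ is a symmetry of the nonlinear
equation. By $(*)$ this symmetry is zero precisely when $M\in\fh$.

Conversely, let $V_G$ be any symmetry of the nonlinear equation. Extend it
to a vector field $V$ on $\cR$ by letting it annihilate the coordinates
before the semicolon in (\ref{coord}). Then $[E,V]=0$. The commutators of
$V$ with $D_t$ and $D_x$ annihilate $\cI$, so
\[
[V,D_t]=\sum a^\alpha X_\alpha,\qquad [V,D_x]=\sum b^\alpha X_\alpha
\]
with $a^\alpha,b^\alpha\in\cR$. The Jacobi identity gives
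$D_xa^\alpha=D_tb^\alpha$. Since $E$ commutes with $V$, $D_t$, $D_x$ and all
$X_\alpha$, we also have $Ea^\alpha=Eb^\alpha=0$.

Thus $a^\alpha dt+b^\alpha dx$ is a conservation law of the linear equation.
In the variables $y,s$ its density is $a^\alpha D_yt+b^\alpha D_yx$, which is
annihilated by $E$. By Lemma \ref{L2}(ii) there are $f^\alpha\in\cR$ with
$D_tf^\alpha=a^\alpha$ and $D_xf^\alpha=b^\alpha$. The field
\[
W=V+\sum f^\alpha X_\alpha
\]
commutes with $D_t,D_x$ and agrees with $V_G$ on $\cI$. It is therefore a
symmetry of the linear equation. By Lemma \ref{L2}(i) it is congruent modulo
$\cC$ to $V_{M\psi+\phi}$, for some symmetry operator $M$ and some solution
$\phi(y,s)$.

Each $[X_\alpha,W]$ annihilates $\cI$, and so lies in the image of $\fh$ by
$(*)$. In particular this holds for $[E,W]$, which is congruent to
$V_{-\phi}$. Hence $\phi=0$. Thus $W=W_M$ and $M\in\fn$.
\end{proof}

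\begin{Lemma}\label{L4}
In case A, $\fn=\fh\oplus\langle PQ,P^3\rangle$. In cases B and C,
$\fn=\fh\oplus\langle P^2,PQ,Q^2\rangle$.
\end{Lemma}

\begin{proof}
The monomials $P^iQ^j$ are linearly independent, because the Weyl algebra is
simple. The listed operators normalise $\fh$, since
\begin{equation}\label{weyl}
\begin{gathered}
{}[PQ,P]=-P,\qquad [PQ,Q]=Q,\qquad [Q^2,P]=-2Q,\\
[P^k,Q]=kP^{k-1}.
\end{gathered}
\end{equation}
Let $M\in\fn$. Modulo constants we can write
\[
[M,P]=\alpha P+\beta Q,\qquad [M,Q]=\gamma P+\alpha' Q+\varepsilon P^2 .
\]
In cases B and C we have $\varepsilon=0$. In case A the first formula holds
with $\beta=0$, because $\operatorname{ad}M$ preserves
$[\fh,\fh]=\langle1,P\rangle$. Applying $\operatorname{ad}M$ to $[P,Q]=1$
gives $\alpha+\alpha'=0$. By (\ref{weyl}) we may therefore subtract from $M$
an element of the claimed normaliser so that the remainder commutes with $P$
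and $Q$. It remains to show that such an $M$ is a constant.

Write $G=M\psi=\sum c_j(y,s)\psi_j$. The field $V_G$ commutes modulo $\cC$
with all $X_\alpha$. The two fields $X_\alpha$ that translate $y$ and $s$
give $\partial c_j/\partial y=\partial c_j/\partial s=0$. Now
\[
\begin{array}{ll}
\mathrm A:&0=[M,Q]\psi=\sum jc_j\psi_{j-1},\\
\mathrm B:&0=(D_s-D_y^n-y)G=\sum jc_j\psi_{j-1},\\
\mathrm C:&0=\bigl(D_y(D_s-y)-\lambda\bigr)G=\sum jc_j\psi_j .
\end{array}
\]
Hence $c_j=0$ for $j\ne0$.
\end{proof}

By Lemmas \ref{L3} and \ref{L4}, the symmetry algebra is two-dimensional in
case A. In cases B and C it is spanned by the classes of $P^2,PQ,Q^2$, and
so is $\mathfrak{sl}_2(\mathbb R)$. To decide which symmetries are higher,
we use the contact forms
\[
\theta_j=d\psi_j-\psi_{j+1}\,dy-(D_s\psi_j)\,ds .
\]
The Lie derivatives along $D_y$, $D_s$ and $V_{M\psi}$ act on the $\theta_j$
by the same linear formulas as these fields act on the $\psi_j$. Also
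$L_{fD}\theta=fL_D\theta$ for $D\in\cC$ and any contact form $\theta$. On a
suitable smaller open set, a nonzero contact form can be written as
$\theta=\sum_{j=l}^mc_j\theta_j$ with $c_l$ and $c_m$ nowhere zero. We call
$l$ and $m$ its bottom and top indices.

Let $M$ be a linear combination of the complementary operators listed in
Lemma \ref{L4}. Assume that $M$ lies outside the subspace
\begin{equation}\label{exc}
\langle PQ\rangle\ \ (\mathrm A,\ \mathrm C),\qquad
\langle P^2\rangle\ \ (\mathrm B,\ n=2),\qquad
\{0\}\ \ (\mathrm B,\ n\ge3).
\end{equation}
Any vector field that represents the corresponding symmetry of the nonlinear
equation is the restriction to $\cI$ of a field
\[
W=V_{M\psi}+fD_y+gD_s,\qquad f,g\in\cR .
\]
Take $\theta=du-u_tdt-u_xdx$. We claim that the forms $L_W^k\theta$, $k\ge0$,
are linearly independent at the points of some open set.

In cases A and B the leading term of $M\psi$ is a nonzero constant times
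$\psi_r$. Here $r=3$ in case A, and $r\in\{2,n+1,2n\}$ in case B. By our
assumption on $M$, we have $r\ge2$ and $r\ne n$. Shrink the open set so that
$g$ vanishes either identically or nowhere. Then each application of $L_W$
raises the top index by $r$ or by $\max(r,n)$, respectively.

In case C we have $V_{M\psi}\psi_j=M\psi_j$, because $P$ and $Q$ commute with
$D_y$ and $D_s-y$. The operators $PQ$, $D_y$ and $D_s$ shift indices by at
most one. So $L_W$ raises the top index by two if $M$ contains $P^2$. It
lowers the bottom index by two if $M$ contains $Q^2$, since
$(\lambda+l)(\lambda+l-1)\ne0$. The claim follows.

On the other hand, a prolonged point or contact symmetry of any system is a
vector field on each jet space of finite positive order. The iterated Lie
derivatives of a given 1-form along it therefore span a finite-dimensional
space at each point. Hence the symmetry corresponding to $M$ is higher, and
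it remains so after every invertible differential substitution.

Equations (\ref{A}), (\ref{B2}) and (\ref{C}) have the point symmetries
\[
2tu_t+3xu_x-4u,\qquad u_t,\qquad tu_t-xu_x-2u,
\]
respectively. These must correspond to the one-dimensional spaces in
(\ref{exc}). Statements 1--3 follow.

Finally, suppose that one of the equations is equivalent to a triangular
system. Pull back to the linear equation the contact forms of $\mathbf z$
and of all its spatial derivatives, and let $\Omega$ be their span over
$\cR$. Since $\mathbf z$ satisfies a closed subsystem, $\Omega$ is preserved
by $L_{D_y}$ and $L_{D_s}$. At each point it has infinite codimension in the
space of contact forms, because the contact forms of $\mathbf u$ and its
spatial derivatives are independent modulo $\Omega$.

Choose a nonzero $\theta\in\Omega$, with bottom and top indices $l$ and $m$
on some open set. The form $L_{D_y}^k\theta$ has top index $m+k$ and involves
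no index below $l$. In case C the form $L_{D_s}^k\theta$ has bottom index
$l-k$ and involves no index above $m$. So $\Omega$ and finitely many
$\theta_j$ span all contact forms on this open set. This contradiction
proves statement 4 and completes the proof. \hfill$\blacksquare$

\end{document}
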